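# Cartan envelopes for arbitrary regular C\*-inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitts proved that a regular inclusion of an abelian C\*-algebra has a Cartan envelope exactly when its pseudo-expectation is unique and faithful. We remove the commutativity assumption. We also show that these conditions are equivalent to ideal detection in all intermediate algebras, which answers a question of Zarikian. Finally, uniqueness of the pseudo-expectation is equivalent to aperiodicity for all regular inclusions, but not for general ones. This answers a question of Kwaśniewski and Meyer.

## 1. Introduction

Let $0\ne A\subseteq B$ be C\*-algebras. We assume no unit, no separability and no common approximate unit.

- The *normalisers* form the \*-semigroup $N=N(A,B)=\{n\in B: n^*An\cup nAn^*\subseteq A\}$. The inclusion is *regular* if $\overline{\operatorname{span}}\,N=B$.
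- A *pseudo-expectation* is a contractive completely positive (ccp) map from $B$ to the injective envelope $I(A)$ that fixes $A$ pointwise.
- $A$ *detects ideals* in $C\supseteq A$ if every nonzero ideal of $C$ meets $A$ nontrivially.
- An element $x$ of a normed $A$-bimodule satisfies *Kishimoto's condition* if $\inf\{\|axa\|:a\in D_+,\ \|a\|=1\}=0$ for every nonzero hereditary subalgebra $D\subseteq A$. The bimodule is *aperiodic* if all its elements do. The inclusion is *aperiodic* if $B/A$ is.

### Known results

For unital inclusions with $A$ abelian, Pitts [P1, Theorem 5.2] proved that a regular inclusion has a Cartan envelope if and only if its pseudo-expectation is unique and faithful. He also gave an ideal-theoretic criterion and proved that the envelope is unique and minimal. In [P2] he removed the unit, still with $A$ abelian. For noncommutative $A$, Taylor [T] constructed Cartan pairs over the local multiplier algebra from aperiodic inverse semigroup actions.

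Pitts and Zarikian [PZ] asked whether the pseudo-expectation is unique when $A$ detects ideals in all intermediate algebras. Zarikian gave a non-regular counterexample and asked about regular inclusions [Z1, Question 3.2.1]. Kwaśniewski and Meyer [KM4] recently answered this positively when $A$ is simple, and when the inclusion is topologically graded, that is, an exotic inverse semigroup crossed product.

Aperiodic inclusions have a unique pseudo-expectation [KM3, Theorem 3.6]. The converse was raised in [KM3, Remark 7.5] and is listed as open in [Z2, §1.2].

### New results

An *aperiodic Cartan pair* is a regular aperiodic inclusion $A_1\subseteq B_1$ with a common approximate unit and a faithful conditional expectation $E_1:B_1\to A_1$. Such pairs are Cartan in Exel's sense [Ex]. For abelian $A_1$ they are exactly Renault's Cartan pairs; see [KM2, KM3].

A *Cartan extension* of $A\subseteq B$ is an aperiodic Cartan pair with $A\subseteq A_1$, $B\subseteq B_1$ and $N(A,B)\subseteq N(A_1,B_1)$. We call it

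- *generated* if $B_1=C^*(B\cup E_1(B))$;
- *essential* if there is an injective \*-homomorphism $A_1\to I(A)$ fixing $A$;
- a *Cartan envelope* if it is generated and essential.

**Theorem A.** *For every regular inclusion $A\subseteq B$ the following are equivalent.*

- (a) *It has a Cartan envelope.*
- (b) *It has a unique pseudo-expectation, and this is faithful.*
- (c) *$A$ detects ideals in every intermediate C\*-algebra.*
- (d) *$A$ detects ideals in $B$ and in $C^*(A,n)$ for every $n\in N$.*
- (e) *It is aperiodic and $A$ detects ideals in $B$.*

*In this case the envelope $A_1\subseteq B_1$ has the following properties.*

1. *It is unique up to a unique isomorphism of pairs fixing $B$.*
2. *Every essential Cartan extension contains it.*
3. *A generated Cartan extension $A_2\subseteq B_2$ maps onto it, by a \*-homomorphism of pairs fixing $B$, if and only if there is a \*-homomorphism $u:A_2\to I(A)$ fixing $A$ with $n^*(\ker u)n\subseteq\ker u$ for all $n\in N$.*
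4. *There is an injective \*-homomorphism $B_1\to I(B)$ fixing $B$.*

For abelian $A$, Pitts's envelope is an envelope in our sense, so the two coincide by (1). His minimality theorem shows that the condition in (3) is automatic for his "Cartan packages", where $A_2$ is abelian. In general some condition is needed, because $B\subseteq B$ is always a generated Cartan extension.

The envelope statements are new for noncommutative $A$. The equivalence of (b)–(e) removes the simplicity and grading hypotheses of [KM4], and (c)⇒(b) answers Zarikian's question in full.

**Theorem B.** *A regular inclusion has a unique pseudo-expectation if and only if it is aperiodic.*

**Theorem C.** *There is a unital inclusion $A\subseteq B$, with both algebras isomorphic to the CAR algebra, which is not aperiodic although its only pseudo-expectation is a faithful conditional expectation.*

## 2. Preliminaries

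Ideals are closed and two-sided. Inner products are linear in the second variable. A ccp map that is multiplicative on a C\*-subalgebra is a bimodule map over it.

**Injective envelopes.** Write $I=I(A)$. We use the following standard facts [Ha], [BL, §4.2].

- (I1) $I$ is a unital injective C\*-algebra, so ccp maps into $I$ extend from C\*-subalgebras. It is monotone complete. Hence annihilators are generated by projections, and the maps $x\mapsto y^*xy$ preserve suprema of bounded increasing nets.
- (I2) A complete contraction $I\to I$ fixing $A$ is the identity. A complete contraction on $I$ that is completely isometric on $A$ is completely isometric. If $A\subseteq A_1\subseteq I$, then $I(A_1)=I$.

Applying (I2) to inner automorphisms shows that elements of $I$ commuting with $A$ are central. So each ideal $J$ of $A$ has a central support projection $s(J)\in I$, characterised by $Jx=0\iff s(J)x=0$. For every central projection $p\in I$,
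$$s(A\cap pI)=p.\tag{2.1}$$
Indeed, $q=p-s(A\cap pI)$ satisfies $A\cap qI=0$. Multiplication by $1-q$ is therefore injective on $A$, hence on $I$, and $q=0$. In particular $s(A)=1$.

**Normalisers.** For $n\in N$ put $\mathcal M_n=\overline{\operatorname{span}}\,AnA$. Then $\mathcal M_n^*\mathcal M_n\cup\mathcal M_n\mathcal M_n^*\subseteq A$. If $a\in A$, then $(na)(na)^*\in A$, so $e_\alpha na\to na$ for an approximate unit $(e_\alpha)$ of $A$. Hence
$$nA\subseteq\mathcal M_n,\qquad n^*nA\subseteq A.\tag{2.2}$$

**Aperiodicity.** We use three results of Kwaśniewski and Meyer.

- (K1) In a normed $A$-bimodule, the elements satisfying Kishimoto's condition form a closed subspace [KM1, Lemma 4.2].
- (K2) An aperiodic inclusion has a unique pseudo-expectation [KM3, Theorem 3.6].
- (K3) $I(A)$ contains no nonzero aperiodic $A$-subbimodule [KM3, Proposition 3.16].

## 3. Regular inclusions that are not aperiodic

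We show that failure of aperiodicity produces two uniformly different extensions of every irreducible representation in an open subset of $\widehat A$. The use of numerical ranges in this setting goes back to Kishimoto [Ki].

**Lemma 3.1.** *Let $m\in N$ satisfy $m\in\mathcal M:=\mathcal M_m$, and put $C=C^*(A,m)$.*

(i) *If a state of $C$ extends a pure state of $A$, then its GNS representation restricts to a direct sum of irreducible representations of $A$.*

*Now let $\pi$ be an irreducible representation of $A$ on $H$. Suppose that some state of $C$ extending a vector state of $\pi$ is nonzero at $m$.*

(ii) *In every representation of $C$, the $\pi$-isotypic subspace for $A$ is reducing.*

(iii) *There is $T\in B(H)$ with $\|T\|\le\|m\|$ and the following property. Let $\Lambda$ be the set of $\lambda\in\mathbb T$ for which $\pi$ extends to a representation of $C$ on $H$ with $m\mapsto\lambda T$. Then every state $\psi$ of $C$ extending a vector state $\langle\xi,\pi(\cdot)\xi\rangle$ satisfies*
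$$\psi(m)\in\operatorname{conv}(\Lambda)\,\langle\xi,T\xi\rangle .$$

*Proof.* The space $\mathcal M$ is an imprimitivity bimodule between two ideals of $A$. So for any irreducible representation $H'$ of $A$, the induced representation $\mathcal M\otimes_AH'$ is zero or irreducible. In the latter case $\mathcal M^*\otimes_A\mathcal M\otimes_AH'\cong H'$. If $H'$ lies inside a representation $\rho$ of $C$, then $\overline{\operatorname{span}}\,\rho(\mathcal M)H'\cong\mathcal M\otimes_AH'$. The same statements hold for $\mathcal M^*$.

Let $(\rho,\zeta)$ be the GNS representation of a state as in (i). Then $H'=\overline{\rho(A)\zeta}$ is irreducible and contains $\zeta$. The whole space is spanned by $H'$ and its images under words in $\mathcal M$ and $\mathcal M^*$. This proves (i).

For the state in the additional hypothesis, $H'\cong H$ and $\rho(\mathcal M)H'$ is not orthogonal to $H'$. Hence $\mathcal M\otimes_AH\cong H$, and then also $\mathcal M^*\otimes_AH\cong H$. This proves (ii).

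Fix a unitary intertwiner $V:\mathcal M\otimes_AH\to H$. Put $\Theta(k)\eta=V(k\otimes\eta)$ and $T=\Theta(m)$. Then $\Theta$ is a bimodule map, $\Theta(k)^*\Theta(l)=\pi(k^*l)$, and $\Theta(\mathcal M)H$ is total in $H$.

Let $\psi$ be as in (iii). By (ii), its GNS space has the form $H\otimes L$, with $\rho|_A=\pi\otimes1$ and cyclic vector $\xi\otimes\ell$. The assignment $(\Theta(k)\otimes1)\eta\mapsto\rho(k)\eta$ extends to an isometry commuting with $\pi(A)\otimes1$. It is surjective, since its range contains $\rho(\mathcal M\mathcal M^*)(H\otimes L)$ and $\pi(\mathcal M\mathcal M^*)\ne0$. It therefore equals $1\otimes v$ for a unitary $v$, and $\rho(m)=T\otimes v$.

Thus $\rho(C)\subseteq B(H)\otimes C^*(v)$. Evaluating at characters of $C^*(v)$ gives $\operatorname{sp}(v)\subseteq\Lambda$. Finally, $\psi(m)=\langle\xi,T\xi\rangle\langle\ell,v\ell\rangle$, and the second factor lies in $\operatorname{conv}\operatorname{sp}(v)$. ∎

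**Proposition 3.2.** *Let $A\subseteq B$ be regular and not aperiodic. There are a contraction $m\in N$ with $m\in\mathcal M_m$, a nonzero hereditary subalgebra $D\subseteq A$, and $\delta>0$ with the following properties. Put $C=C^*(A,m)$. For every irreducible representation $\pi$ of $A$ with $\pi(D)\neq0$:*

- *Lemma 3.1(ii) holds for $\pi$.*
- *There are representations $\pi',\pi''$ of $C$ on $H_\pi$ extending $\pi$, a contraction $T_\pi$, and $\lambda_\pi,\mu_\pi\in\mathbb T$ with*
$$\pi'(m)=\lambda_\pi T_\pi,\qquad\pi''(m)=\mu_\pi T_\pi,\qquad|\lambda_\pi-\mu_\pi|\ge\delta .$$
- *The closure $W_\pi$ of $\{\langle\xi,T_\pi\xi\rangle:\xi\in\overline{\pi(D)H_\pi},\ \|\xi\|=1\}$ contains a real number $r_\pi\ge\delta$ such that $\operatorname{Re}w\ge r_\pi$ for all $w\in W_\pi$.*

*Proof.* By (K1) there are a contraction $n\in N$, a nonzero hereditary subalgebra $D_0$, and $\varepsilon>0$ with $\operatorname{dist}(ana,A)\ge\varepsilon$ for all positive norm-one $a\in D_0$. Functional calculus gives a positive contraction $e\in D_0$ that acts as a unit on a nonzero hereditary subalgebra $D\subseteq D_0$. Put $m=ene$. Then $m\in\mathcal M_m$, and $ama=ana$ for $a\in D$.

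Let $\xi\in\overline{\pi(D)H_\pi}$ be a unit vector and $\phi$ its vector state on $A$. Then $\phi|_D$ is a pure state. By excision [AAP, Proposition 2.2], there is a net of positive norm-one elements $a_i\in D$ with
$$\|a_ida_i-\phi(d)a_i^2\|\to0\qquad(d\in D).$$

Fix a state extension $\psi_0$ of $\phi$ to $C$ and put $t=\psi_0(m)$. Since $\|a_ima_i-ta_i^2\|\ge\varepsilon$, there are states $\omega_i$ of $C$ with
$$|\omega_i(a_ima_i)-t\,\omega_i(a_i^2)|\ge\varepsilon/2 .$$
This forces $\varepsilon/4\le\omega_i(a_i^2)\le1$. The states $\omega_i(a_i\,\cdot\,a_i)/\omega_i(a_i^2)$ therefore converge to $\phi$ on $D$, and any weak\* cluster point $\psi_1$ satisfies $|\psi_1(m)-\psi_0(m)|\ge\varepsilon/2$. States of a hereditary subalgebra extend uniquely, so $\psi_1$ is a state extending $\phi$.

One of $\psi_0(m),\psi_1(m)$ is nonzero, so Lemma 3.1 applies to $\pi$. It gives
$$\operatorname{diam}(\Lambda)\,|\langle\xi,T\xi\rangle|\ge\varepsilon/2$$
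for every such $\xi$. Put $\delta=\varepsilon/4$. Then $\operatorname{diam}\Lambda>\delta$, and all the numbers $\langle\xi,T\xi\rangle$ have modulus at least $\delta$.

These numbers form a convex set by the Toeplitz–Hausdorff theorem. Multiply $T$ by a unimodular scalar, and $\Lambda$ by its inverse, so that the point of the closure nearest to $0$ is positive. That point is $r_\pi$. ∎

Below, $\Pi$ is a set of representatives for the irreducible representations of $A$, and $U=\{\pi\in\Pi:\pi(D)\ne0\}$.

**Proof of Theorem B.** One direction is (K2). Suppose the inclusion is not aperiodic, and take the data of Proposition 3.2.

Regard $A$ as a subalgebra of $R=\prod_{\pi\in\Pi}B(H_\pi)$, and choose a ccp map $F:R\to I$ fixing $A$. By Arveson's theorem there are ccp maps $\Phi,\Psi:B\to R$ fixing $A$, whose components extend $\pi'$ and $\pi''$ respectively for $\pi\in U$.

Put $y=\Phi(m)-\Psi(m)$. Define a central element $c\in R$ by $c_\pi=(\lambda_\pi-\mu_\pi)^{-1}$ on $U$ and $c_\pi=0$ elsewhere. Then $(cy)_\pi=T_\pi$ on $U$, so
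$$\operatorname{Re}(d^*cyd)\ge\delta\,d^*d\qquad(d\in D).$$
Applying $F$ shows that $F(cy)\ne0$. By linearity, $F(ty)\ne0$ for some central $t\in R$ with $0\le t\le1$. The pseudo-expectations $F\circ\Psi$ and $F\circ(t\Phi+(1-t)\Psi)$ then differ at $m$. ∎

**Proposition 3.3.** *If $A\subseteq B$ is regular and $A$ detects ideals in $C^*(A,n)$ for all $n\in N$, then the inclusion is aperiodic.*

*Proof.* Suppose not. Take the data of Proposition 3.2 and put $\gamma=\delta^3/5$. Partition $U$ into finitely many sets $S_1,\dots,S_k$, on each of which $\lambda_\pi$ and $r_\pi$ vary by at most $\gamma$.

Let $K_0$ be the ideal generated by $D$, and put $K_i=K_{i-1}\cap\bigcap_{\pi\in S_i}\ker\pi$. Then $K_k=0$. For the first $i$ with $K_i=0$, put
$$K=K_{i-1},\qquad S=\{\pi\in S_i:\pi(K)\ne0\}.$$
Thus $K\ne0$, and $\bigoplus_{\pi\in S}\pi$ is faithful on $K$.

For each $\sigma\in\Pi$ with $\sigma(K)=0$, let $\tilde\sigma$ be the GNS representation of a state of $C$ extending a vector state of $\sigma$. We claim that $\tilde\sigma(K)=0$. If $\pi\in\Pi$ and $\pi(K)\neq0$, then $\pi\in U$. The $\pi$-isotypic subspace of $\tilde\sigma$ is then reducing and orthogonal to the cyclic vector, so it is zero. Lemma 3.1(i) now gives the claim.

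The representation $\bigoplus_{\pi\in S}\pi'\oplus\bigoplus_\sigma\tilde\sigma$ is faithful on $A$. By ideal detection it is faithful on $C$.

Fix $\pi_0\in S$, and write $\lambda,\mu,r$ for its three numbers. For $\pi\in S$ and $w\in W_\pi$ we have $\operatorname{Re}(\bar\lambda\lambda_\pi w)\ge r-2\gamma$. Checking in the faithful representation above, we obtain in $C$ the inequality
$$\operatorname{Re}(\bar\lambda\,d^*md)\ge(r-2\gamma)\,d^*d\qquad(d\in D\cap K).$$

Now apply $\pi_0''$. Since $\pi_0(K)$ acts nondegenerately and $DKD\subseteq D\cap K$, the set $\pi_0(D\cap K)H_{\pi_0}$ is dense in $\overline{\pi_0(D)H_{\pi_0}}$. So $\operatorname{Re}(\bar\lambda\mu w)\ge r-2\gamma$ for all $w\in W_{\pi_0}$. Taking $w=r$ gives
$$2\gamma\ge r\,(1-\operatorname{Re}\bar\lambda\mu)=\tfrac12r|\lambda-\mu|^2\ge\tfrac12\delta^3,$$
a contradiction. ∎

## 4. The pseudo-expectation of an aperiodic inclusion

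**Lemma 4.1.** *Let $A\subseteq B$ be regular and aperiodic, with pseudo-expectation $E$. Then $\ker E$ is the set $\mathcal K$ of elements of $B$ satisfying Kishimoto's condition, and $n^*(\ker E)n\subseteq\ker E$ for $n\in N$. Consequently $L_E=\{b:E(b^*b)=0\}$ is an ideal with $L_E\cap A=0$.*

*Proof.* Suppose $E(x)=0$ and $\|axa-y\|<\varepsilon$ with $a,y\in A$. Applying $E$ gives $\|y\|<\varepsilon$, so $\|axa\|<2\varepsilon$. Hence $\ker E\subseteq\mathcal K$.

Let $x\in\mathcal K$, and let $n$ be a normaliser of $A$ in the unitisation of $B$. We show that $n^*xn\in\mathcal K$. Fix $D$ and $\varepsilon$. We may assume $nD\ne0$, and choose $d\in D_+$ with $h=ndn^*\neq0$. Kishimoto's condition in $\overline{hAh}$, followed by an approximation, gives $a\in A$ with
$$\|(ha)^*x(ha)\|<\varepsilon\|ha\|^2 .$$
Put $y=dn^*a$. Then $ny=ha$ and $0\ne yy^*\in D$. The element $c=(yy^*)^{1/2}/\|y\|\in D_+$ has norm one, and
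$$\|c\,n^*xn\,c\|=\|y^*n^*xny\|/\|y\|^2<\varepsilon\|n\|^2 .$$

Taking $n\in A+\mathbb C1$ and polarising, we see from (K1) that $\mathcal K$ is an $A$-bimodule. Then $E(\mathcal K)$ is an aperiodic subbimodule of $I$, so it is zero by (K3). Finally, $L_E$ is a closed left ideal with $L_EN\subseteq L_E$, hence an ideal. ∎

**Proof that (b)–(e) are equivalent, and that (a)⇒(b).** For (b)⇒(c) we repeat the argument of [PZ]. If $L$ is an ideal of an intermediate algebra with $L\cap A=0$, then the quotient map $A+L\to A$ extends to a pseudo-expectation killing $L$. So $L=0$.

The implication (c)⇒(d) is trivial, and (d)⇒(e) is Proposition 3.3. The implication (e)⇒(b) follows from (K2) and Lemma 4.1.

Assume (a), with $A_1\subseteq I$. A pseudo-expectation of $A\subseteq B$ extends to a ccp map $B_1\to I$. By (I1) and (I2) this extension fixes $A_1$. By (K2) it is therefore the faithful map $E_1$. ∎

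Given a pseudo-expectation $E$, let $X$ be the GNS Hilbert $I$-module of its unital extension to $B\oplus\mathbb C1$. It carries an action of $B$ by adjointable operators and a vector $\Omega$ such that
$$\langle\Omega,\Omega\rangle=1,\qquad\langle\Omega,b\Omega\rangle=E(b),\qquad a\Omega=\Omega a\quad(a\in A).$$
For a regular inclusion, $X=\overline{\operatorname{span}}\,N^1\Omega I$, where $N^1=N\cup\{1\}$.

**Lemma 4.2.** *Let $A\subseteq B$ be regular and aperiodic. For $n\in N$, let $p_n$ be the central support of $E(n)$ in $I$. Then $n\Omega p_n=\Omega E(n)$.*

*Proof.* Put $\mathcal M=\mathcal M_n$ and $J=\overline{\operatorname{span}}\,\mathcal M^*\mathcal M$.

*Step 1: there is a central $z\in I$ with $0\le z\le s(J)$ and $E(k)^*E(l)=z\,k^*l$ for $k,l\in\mathcal M$.*

For finite columns $k,l$ over $\mathcal M$, put $a=k^*l$ and $\theta(a)=E(k)^*E(l)$, with $E$ applied entrywise. The matrix $c=(kk^*)^{1/2}$ has entries in $A$. Two applications of the Schwarz inequality give
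$$\theta(a)^*\theta(a)\le E(cl)^*E(cl)\le l^*kk^*l=a^*a .$$
So $\theta$ is well defined and extends to a contractive $A$-bimodule map $J\to s(J)I$. It is positive, because $\theta(a^*a)=E(cl)^*E(cl)$.

Let $z=\sup\theta(e_\alpha)$ for an increasing approximate unit of $J$. Then $a^*za=\theta(a^*a)$ for $a\in J$. By polarisation, $azb=a\theta(b)=\theta(a)b$ for $a,b\in J$. Hence $zb=\theta(b)=bz$ for $b\in J$. For $a\in A$ we get $(za-az)J=0$, so $za=az$. Thus $z$ is central.

*Step 2: $z$ is a projection.*

Otherwise there are $\gamma>0$ and a nonzero central projection $q\le s(J)$ with $\gamma q\le zq\le(1-\gamma)q$. By (2.1), the bimodule $\mathcal M'=\overline{\operatorname{span}}\,\mathcal M(A\cap qI)$ is nonzero. For $k\in\mathcal M'$ and $a\in A$,
$$E\big((k-a)^*(k-a)\big)=(1-z)k^*k+(E(k)-a)^*(E(k)-a)\ge\gamma\,k^*k .$$
So the map $\mathcal M'\to B/A$ is bounded below, and $\mathcal M'$ is aperiodic. By Lemma 4.1, $E(\mathcal M')=0$. This contradicts $E(k)^*E(k)\ge\gamma k^*k$.

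*Step 3.* Expanding the inner product now shows that $k\Omega z=\Omega E(k)$ for $k\in\mathcal M$. By (2.2), $(n\Omega z-\Omega E(n))A=0$. Since $s(A)=1$, we get $n\Omega z=\Omega E(n)$. In particular $E(n)z=E(n)$, so $p_n\le z$. Multiplying by $p_n$ finishes the proof. ∎

## 5. The envelope

Assume from now on that (b) holds. Then $B$ acts faithfully on $X$, and we regard it as a subalgebra of $\mathcal L(X)$. The envelope will be found inside the algebra obtained by adjoining the support projections of ideals of $A$.

For an ideal $J$ of $A$ and $n\in N^1$, let $J^n$ be the ideal of $A$ generated by $n^*Jn$.

**Lemma 5.1.** *There is a projection $P_J\in\mathcal L(X)$ with kernel $X_J=\{\eta:J\eta=0\}$. These projections commute with $A$ and with each other, and for $n\in N^1$,*
$$P_J\,n\Omega=n\Omega\,s(J^n),\qquad P_J\,n=n\,P_{J^n}.$$

*Proof.* Note that $X_J=(JX)^\perp$. Put $q=s(J^n)$. Since $n^*Jn\subseteq J^n$, we have $n\Omega(1-q)\in X_J$.

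If $c=an^*jna'$ with $a,a'\in A$ and $j\in J$, then $n\Omega c=(nan^*j)na'\Omega\in JX$. Hence
$$n\Omega J^n\subseteq\overline{\operatorname{span}}\,JX.\tag{5.1}$$
For $\eta\in X_J$ this gives $\langle\eta,n\Omega\rangle J^n=0$, so $n\Omega q\perp X_J$. Therefore $X=X_J\oplus X_J^\perp$. This defines $P_J$ and proves the first formula, which shows that the projections commute with each other. They commute with $A$ because $X_J$ is $A$-invariant.

Finally, $nX_{J^n}\subseteq X_J$ because $n^*Jn\subseteq J^n$, and $n^*X_J\subseteq X_{J^n}$ because $JnAn^*\subseteq J$. Together these give $(1-P_J)n=n(1-P_{J^n})$. ∎

Let $\mathcal P$ be the set of finite products of the $P_J$, including $1$. By Lemma 5.1,
$$\hat B=\overline{\operatorname{span}}\{nP:n\in N^1,\ P\in\mathcal P\}$$
is a C\*-algebra. Define
$$\hat E(T)=\langle\Omega,T\Omega\rangle,\qquad\hat A=\{T\in\hat B:T\Omega,\ T^*\Omega\in\Omega I\}.$$
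Then $\hat A$ is a C\*-algebra on which $\hat E$ is a \*-homomorphism. It contains $A$ and $\mathcal P$. It also contains $h=n^*n$ for $n\in N$, since $(h\Omega-\Omega E(h))A=0$ by (2.2).

For $n\in N$ put $Q_n=P_{A\cap p_nI}$. Then $Q_n\Omega=\Omega p_n$ and $Q_{n^*}=Q_n$.

**Proposition 5.2.** *The inclusion $A\subseteq\hat B$ is regular, and $\hat E$ is its only pseudo-expectation and is faithful. There is a faithful conditional expectation $\mathbb E:\hat B\to\hat A$ with $\hat E\circ\mathbb E=\hat E$. For $n\in N$ we have $\mathbb E(n)=nQ_n$ and $n^*\hat An\subseteq\hat A$.*

*Proof.* The unitaries $2P-1$ normalise $A$, so the inclusion is regular.

Let $F$ be a pseudo-expectation on $\hat B$. Then $F|_B=E$, and $F(1)=1$ because $s(A)=1$. Also $F(P_J)j=j$ for $j\in J$, and $F(P_J)a=0$ for $a\in A\cap(1-s(J))I$. By (2.1), $F(P_J)=s(J)$. So $P_J$ lies in the multiplicative domain of $F$, and $F$ is determined. Thus $F=\hat E$.

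By Theorem B and Lemma 4.1, $\{T\in\hat B:T\Omega=0\}$ is an ideal. Its elements therefore kill $N^1\Omega I$, so they are zero. Hence $\Omega$ is separating for $\hat B$, the map $\hat E$ is faithful, and $\hat E$ embeds $\hat A$ in $I$. In particular $\mathcal P$ is central in $\hat A$.

Lemma 4.2 gives $nQ_n\Omega=\Omega E(n)$, so $(1-Q_n)nQ_n\Omega=0$. Thus $(1-Q_n)nQ_n=0$, and likewise for $n^*$. So $Q_n$ commutes with $n$, and $nQ_n\in\hat A$.

For $P\in\mathcal P$ we have $\hat E(nP)=E(n)\hat E(P)=\hat E(nQ_nP)$. Hence $\hat E(\hat B)=\hat E(\hat A)$, and $\mathbb E=(\hat E|_{\hat A})^{-1}\circ\hat E$ is the required expectation.

Finally let $T\in\hat A$, and put $y=n^*Tn$, $y_0=y-\mathbb E(y)$ and $h=n^*n$. The space $\ker\mathbb E$ is an $\hat A$-bimodule. By Lemma 4.1 it is invariant under conjugation by $n$ and $n^*$. So it contains
$$n^*\big(nn^*T\cdot ny_0^*n^*\big)n=h\,yy_0^*\,h .$$
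Since $\mathbb E(yy_0^*)=\mathbb E(y_0y_0^*)$, faithfulness gives $hy_0=0$. But $h^{1/k}y\to y$, so $h^{1/k}y_0\to y_0$. Thus $y_0=0$ and $y\in\hat A$. ∎

**Lemma 5.3.** *Let $N_0\subseteq N$ be a \*-subsemigroup and $C=C^*(N_0\cup\mathbb E(N_0))$. Then $\mathbb E(C)=C\cap\hat A$ and $C=\overline{\operatorname{span}}\,N_0(C\cap\hat A)$.*

*Proof.* Every word $w$ in the generators has the form $nP$ with $n\in N_0$ and $P\in\mathcal P$. Put $g=w^*w=n^*nP\in C\cap\hat A$. Then
$$w=\lim_k wg^{1/k}=\lim_k ng^{1/k},\qquad\mathbb E(w)=\lim_k\mathbb E(n)g^{1/k}\in C.\qquad∎$$

Let $A_2\subseteq B_2$ be a Cartan extension of $A\subseteq B$. It satisfies (b), so the whole construction applies to it. There $\mathbb E|_{B_2}=E_2$ and $B_2\cap\hat A_2=A_2$. Taking $N_0=N(A,B)$ in Lemma 5.3, we find that $C=C^*(B\cup E_2(B))$ satisfies
$$E_2(C)=C\cap A_2,\qquad C=\overline{\operatorname{span}}\,N\,(C\cap A_2).\tag{5.2}$$

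**Lemma 5.4.** *Let $A_3\subseteq B_3$ have a faithful conditional expectation, with $A\subseteq A_3$, $B\subseteq B_3$ and $N\subseteq N(A_3,B_3)$. Suppose that $B_3=\overline{\operatorname{span}}\,NA_3$ and that $A_3$ embeds in $I$ fixing $A$. Then $A_3\subseteq B_3$ is an essential Cartan extension.*

*Proof.* The inclusion is regular and has a common approximate unit. A pseudo-expectation $B_3\to I(A_3)=I$ equals $E$ on $B$ and is right $A_3$-linear, so it is unique. Theorem B gives aperiodicity. ∎

### End of the proof of Theorem A

**Existence.** Put
$$B_1=C^*(B\cup\mathbb E(B)),\qquad A_1=B_1\cap\hat A .$$
By Proposition 5.2 and Lemmas 5.3 and 5.4, this is a Cartan envelope. So (b)⇒(a).

**Property (1).** Let $A_2\subseteq B_2$ be another envelope, with $A_2\subseteq I$. Then $E_2|_B=E$, and $B_2=\overline{\operatorname{span}}\,NA_2$ by (5.2). So the GNS module of $E_2$ is $(X,\Omega)$, and $B\subseteq B_2\subseteq\mathcal L(X)$.

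For a central projection $p\in I$, let $P(p)$ and $P'(p)$ be the projections associated with the ideals $A\cap pI$ and $A_2\cap pI$. Comparing kernels gives $P(p)\le P'(p)$. Since $\Omega$ is separating for both $\hat B$ and $\hat B_2$,
$$P(p)+P(1-p)=1=P'(p)+P'(1-p).$$
Hence $P(p)=P'(p)$, and $E_2(n)=nP'(p_n)=\mathbb E(n)$ for $n\in N$. It follows that $B_2=B_1$, and then
$$A_2=\{T\in B_1:T\Omega,\,T^*\Omega\in\Omega I\}=A_1 .$$
An automorphism of this pair commutes with its unique conditional expectation. If it fixes $B$, it fixes the generators of $B_1$ and is the identity.

**Property (2).** Let $A_2\subseteq B_2$ be an essential Cartan extension and $C=C^*(B\cup E_2(B))$. By (5.2) and Lemma 5.4, $C\cap A_2\subseteq C$ is a Cartan envelope.

**Property (3).** Given a map of pairs onto the envelope, take $u$ to be its restriction to $A_2$.

For the converse we follow Pitts's quotient construction. Put $L=\{x\in B_2:u(E_2(x^*x))=0\}$, a closed left ideal. Lemma 4.1 for $A_2\subseteq B_2$ gives $E_2(n^*xn)=n^*E_2(x)n$ for $n\in N$. So $L$ is invariant under right multiplication by $N$ and by $A_2$, and is an ideal.

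We have $L\cap B=0$, because $u\circ E_2|_B=E$. Also $L\cap A_2=\ker u$, and $E_2(L)\subseteq\ker u$ by the Schwarz inequality. Thus $E_2$ induces a faithful conditional expectation $B_2/L\to A_2/\ker u$. By (5.2) and Lemma 5.4, this pair is a Cartan envelope.

**Property (4).** We first prove the following claim: *if $K$ is an ideal of $A$ with $s(K)=1$, then $K$ has zero left annihilator in $I(B)$.*

Let $(e_\alpha)$ be an increasing approximate unit of $K$, and put $\nu(\eta)=\inf_\alpha\langle\eta,(1-e_\alpha)\eta\rangle\in I$ for $\eta\in X$. We have
$$\nu(\eta x)=x^*\nu(\eta)x,\qquad\nu(\eta+\zeta)\le2\nu(\eta)+2\nu(\zeta),\qquad0\le\nu(\eta)\le\langle\eta,\eta\rangle .$$
So the zero set of $\nu$ is a closed submodule, and it contains $KX$. By (5.1), $\nu(n\Omega)s(K^n)=0$ for $n\in N^1$. Since $P_K\Omega=\Omega$, we have $P_K=1$, and so $n\Omega=n\Omega s(K^n)$. Hence $\nu(n\Omega)=0$, and $\nu$ vanishes on $X$.

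For $b\in M_r(B)$ and $\eta\in X^r$ this gives $\langle b\eta,b\eta\rangle=\sup_\alpha\langle b\eta,e_\alpha b\eta\rangle$. Therefore $\|b\|^2=\sup_\alpha\|b^*e_\alpha b\|$.

Write the left annihilator of $K$ as $I(B)(1-f)$ with $f$ a projection. Then $e_\alpha\le f$, so $y\mapsto fy$ is completely isometric on $B$. By (I2) it is injective on $I(B)$. Thus $f=1$, proving the claim.

Now let $\Phi:\hat B\to I(B)$ be a ccp map fixing $B$. For an ideal $J$ of $A$, put $J'=A\cap(1-s(J))I$. Then $\Phi(P_J)$ acts as $1$ on $J$ and as $0$ on $J'$. The claim for $K=J+J'$ gives $\Phi(P_J)^2=\Phi(P_J)$.

So $B$ and all the $P_J$, including $P_A=1$, lie in the multiplicative domain of $\Phi$, and $\Phi$ is a \*-homomorphism. It is injective by (b)⇒(c) applied to $A\subseteq\hat B$. Its restriction to $B_1$ proves (4). ∎

## 6. Proof of Theorem C

Put $\varepsilon_j=2^{-j-1}$ for $j\ge1$. We construct full matrix algebras $\mathsf B_j=\mathsf A_j\otimes\mathsf R_j$, with all sizes powers of $2$. Write $\mathsf E_j=\mathrm{id}\otimes\operatorname{tr}:\mathsf B_j\to\mathsf A_j$, where $\operatorname{tr}$ is the normalised trace. Start with $\mathsf A_1=\mathbb C$, $\mathsf R_1=M_2$ and $x=\operatorname{diag}(1,-1)\in\mathsf B_1$.

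**The inductive step.** Suppose $\mathsf A_j=M_a$ and $\mathsf R_j=M_r$. Choose a power of two $k\ge\max(r^2,\,ar,\,8a^2/\varepsilon_j)$. List the $r^2$ Weyl unitaries of $M_r$, each equally often, as $v_1,\dots,v_k$. Then $k^{-1}\sum_l v_l^*yv_l=\operatorname{tr}(y)1$ for $y\in M_r$. Put
$$w=\sum_l v_l\otimes e_{ll}\in M_r\otimes M_k .$$

Let $\mathcal U$ be the compact set of unitaries $u\in M_r\otimes M_k$ with $\operatorname{rank}(u-w)\le2a$. Choose an $\varepsilon_j/2$-dense list $u_1,\dots,u_t$ in $\mathcal U$. By adding copies of $w$, arrange that $t$ is a power of $2$ and that at most a fraction $\varepsilon_j/2$ of the $u_i$ differ from $w$. Set
$$\mathsf B_{j+1}=M_a\otimes M_r\otimes M_k\otimes M_t,\qquad\mathsf A_{j+1}=M_a\otimes1\otimes M_k\otimes1 .$$
For $y\in\mathsf B_j$ put $y_u=(1\otimes u)^*(y\otimes1)(1\otimes u)$. Embed $\mathsf B_j$ in $\mathsf B_{j+1}$ by $y\mapsto\sum_iy_{u_i}\otimes e_{ii}$. On $\mathsf A_j$ this is the standard embedding into $\mathsf A_{j+1}$.

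Let $\Gamma_j$ be the average of conjugations by the unitary group of the new factor $M_k\subseteq\mathsf A_{j+1}$. We claim:

- (α) For $y\in\mathsf B_j$, both $\Gamma_j(y)$ and $\mathsf E_{j+1}(y)$ are within $\varepsilon_j\|y\|$ of $\mathsf E_j(y)$.
- (β) Let $\phi$ be a pure state of $\mathsf A_{j+1}$, and let $\psi$ be a state of $\mathsf B_j$ agreeing with $\phi$ on $\mathsf A_j$. Then $\phi$ has a state extension to $\mathsf B_{j+1}$ whose restriction to $\mathsf B_j$ is within $\varepsilon_j$ of $\psi$.

For (α), the normalised partial traces of $y_w$ over $M_r$ and over $M_k$ both equal $\mathsf E_j(y)\otimes1$. The estimate for $\mathsf E_{j+1}$ follows because all but a fraction $\varepsilon_j/2$ of the $u_i$ equal $w$. For $u\in\mathcal U$, the difference $y_u-y_w$ has rank at most $4a^2$, hence trace norm at most $8a^2\|y\|$. Its normalised partial trace over $M_k$ thus has operator norm at most $8a^2\|y\|/k$. This gives the estimate for $\Gamma_j$.

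For (β) we use the standard uniqueness of purifications. Tensor a unit vector representing $\phi$ with any unit vector of $\mathbb C^r$, to obtain $\xi\in\mathbb C^a\otimes\mathbb C^r\otimes\mathbb C^k$. Since $k\ge ar$, the state $\psi$ is given by a unit vector $\zeta$ in the same space. Write
$$\xi=\sum_{l=1}^ae_l\otimes\xi_l,\qquad\zeta=\sum_{l=1}^ae_l\otimes\zeta_l .$$
The states agree on $M_a$, so $(\xi_l)$ and $(\zeta_l)$ have the same Gram matrix. Hence there is a unitary $g$ with $gw\xi_l=\zeta_l$ that is the identity on the orthogonal complement of the $2a$ vectors $w\xi_l,\zeta_l$. Then $u=gw\in\mathcal U$ and $(1\otimes u)\xi=\zeta$. If $\|u_i-u\|\le\varepsilon_j/2$, the vector state of $\xi\otimes e_i$ is the required extension.

Let $A\subseteq B$ be the inductive limits. Both are CAR algebras.

**The pseudo-expectation.** By (α), $E(y)=\lim_j\mathsf E_j(y)$ exists for $y\in\bigcup_j\mathsf B_j$. It extends to a trace-preserving conditional expectation $B\to A$, which is faithful because the trace is.

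The maps $\Gamma_j$ also act on $I(A)$, and they converge pointwise to the identity on $A$. The ccp map
$$I(A)\to\ell^\infty(I(A))/c_0(I(A)),\qquad y\mapsto[(\Gamma_j(y))_j],$$
is therefore completely isometric on $A$. By (I2) it is injective.

Every pseudo-expectation $F$ is an $A$-bimodule map, so it commutes with $\Gamma_j$. For $y\in\mathsf B_i$ and $j\ge i$, (α) gives
$$\|\Gamma_j(F(y)-E(y))\|=\|(F-E)(\Gamma_j(y)-\mathsf E_j(y))\|\le2\varepsilon_j\|y\|\to0 .$$
Thus $F=E$.

**Failure of aperiodicity.** By induction, every state $\phi$ of $\mathsf A_j$ has extensions $\psi_\pm$ to $\mathsf B_j$ with
$$\pm\psi_\pm(x)\ge1-\sum_{i<j}\varepsilon_i\ge\tfrac12 .$$
The inductive step uses (β) for pure states and convex combinations for the others.

Let $c,y\in\mathsf A_j$, with $c$ positive of norm one, and choose $\phi$ with $\phi(c)=1$. The two numbers $\psi_\pm(cxc-y)=\psi_\pm(x)-\phi(y)$ differ by at least $1$. Hence $\|cxc-y\|\ge\frac12$. By density, $\operatorname{dist}(cxc,A)\ge\frac12$ for every positive norm-one $c\in A$. So the inclusion is not aperiodic. ∎

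## References

- [AAP] C. A. Akemann, J. Anderson, G. K. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).
- [BL] D. P. Blecher, C. Le Merdy, *Operator Algebras and Their Modules*, Oxford University Press, 2004.
- [Ex] R. Exel, *Noncommutative Cartan subalgebras of C\*-algebras*, New York J. Math. 17 (2011).
- [Ha] M. Hamana, *Injective envelopes of C\*-algebras*, J. Math. Soc. Japan 31 (1979).
- [Ki] A. Kishimoto, *Outer automorphisms and reduced crossed products of simple C\*-algebras*, Comm. Math. Phys. 81 (1981).
- [KM1] B. K. Kwaśniewski, R. Meyer, *Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles*, Studia Math. 241 (2018); arXiv:1611.06954.
- [KM2] B. K. Kwaśniewski, R. Meyer, *Noncommutative Cartan C\*-subalgebras*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1908.07217.
- [KM3] B. K. Kwaśniewski, R. Meyer, *Aperiodicity: the almost extension property and uniqueness of pseudo-expectations*, Int. Math. Res. Not. (2022); arXiv:2007.05409.
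- [KM4] B. K. Kwaśniewski, R. Meyer, *C\*-irreducible regular inclusions, Galois correspondence and aperiodicity*, arXiv:2609.27518.
- [P1] D. R. Pitts, *Structure for regular inclusions. II: Cartan envelopes, pseudo-expectations and twists*, arXiv:2006.00834.
- [P2] D. R. Pitts, *Pseudo-Cartan inclusions*, arXiv:2502.01975.
- [PZ] D. R. Pitts, V. Zarikian, *Unique pseudo-expectations for C\*-inclusions*, Illinois J. Math. 59 (2015); arXiv:1508.05048.
- [T] J. Taylor, *Aperiodic dynamical inclusions of C\*-algebras*, arXiv:2303.10905.
- [Z1] V. Zarikian, *Unique pseudo-expectations for hereditarily essential C\*-inclusions*, arXiv:2406.19484.
- [Z2] V. Zarikian, *Unique pseudo-expectations for dynamical C\*-inclusions*, arXiv:2608.00392.
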